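\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb, mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ys}{\mathscr{Y}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\zero}{\operatorname{div}}
\newcommand{\Step}[1]{\smallskip{\bf Step #1.}\quad}

\begin{document}

\title[Homotopy-faithful tropicalizations]{Effective homotopy-faithful tropicalizations associated to linear systems in any dimension}
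\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a curve over a nonarchimedean field, one linear system of effectively bounded degree tropicalizes all skeleta faithfully. In dimension at least two this is false. We prove that it remains true up to homotopy, with a bound depending only on the dimension. Let $K$ be a complete algebraically closed nonarchimedean field of residue characteristic zero. Let $X$ be a smooth projective variety of dimension $n$ over $K$, and let $L$ be a very ample line bundle with $L\otimes\omega_X^{-1}$ globally generated. We show that $X^{\an}$ is a homotopy retract of a tropicalization associated to $|L^{\otimes d(n)}|$, where $d(n)$ is effectively computable. The same holds in degree $d(n)m$ for every closed subvariety and every closed semialgebraic subset defined in degree $m$. In particular, the analytification of an arbitrary projective variety is, up to homotopy, the limit of tropicalizations whose degree is linear in the degree of its equations. The linear growth is optimal.
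\end{abstract}

\maketitle

\section{Introduction}

A line bundle of degree at least $2g+1$ embeds a smooth projective curve of genus $g$. In dimension $n$, the adjoint bundle $\omega_X\otimes H^{\otimes n+2}$ of a very ample line bundle $H$ embeds $X$. Kawaguchi and Yamaki \cite{KY1} proved a nonarchimedean counterpart of the first statement. This paper gives a counterpart of the second.

Let $K$ be an algebraically closed field, complete for a non-trivial nonarchimedean absolute value. Let $X$ be a connected smooth projective variety over $K$ with Berkovich analytification $X^{\an}$, and let $L$ be a line bundle over $X$. Sections $s_0,\dots,s_N\in H^0(X,L)$ without common zeros define a map to tropical projective space,
\[
\varphi\colon X^{\an}\longrightarrow \TP^N,\qquad x\mapsto(-\log|s_0(x)|:\cdots:-\log|s_N(x)|),
\]
which we call a \emph{tropicalization associated to $L$}.

Suppose that $X$ is a curve of genus $g\geq2$ and that $\deg(L)\geq 3g-1$. By \cite[Theorem~1.2]{KY1}, every skeleton of $X^{\an}$ is mapped homeomorphically onto its image, with its integral structure, by a tropicalization associated to $L$. By \cite[Theorem~1.7]{KY1}, the analytification of a suitable affine curve is the limit of its tropicalizations of degree at most $D$, where $D$ is linear in the degree of the curve.

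Neither theorem extends literally to higher dimension. For every $m$, the projective plane has a skeleton which is a segment and which is collapsed to a point by all tropicalizations of degree $m$ (Proposition~\ref{prop:collapse}). The segment carries no topology, however, and so we ask the following.

\begin{Question}\label{question}
Does a linear system whose degree depends only on $\dim(X)$ retain the homotopy type of $X^{\an}$, and hence of all its skeleta?
\end{Question}

We answer this in residue characteristic zero, for line bundles satisfying the condition
\begin{equation}\label{eq:cond}
\text{$L$ is very ample and $L\otimes\omega_X^{-1}$ is globally generated.}
\end{equation}
A subset of $X^{\an}$ is \emph{closed semialgebraic of degree $m$} if it is a finite union of finite intersections of sets $\{|f|\leq|g|\}$ with $f,g\in H^0(X,L^{\otimes m})$. Examples are $X^{\an}$ itself, and $Y^{\an}$ for a closed subvariety $Y$ cut out by sections of $L^{\otimes m}$.

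\begin{Theorem}\label{thm:main}
For each $n$ there is an effectively computable integer $d(n)$ with the following property. Assume that $K$ has residue characteristic zero, that $\dim(X)=n$, and that $L$ satisfies \eqref{eq:cond}. Let $Z\subset X^{\an}$ be closed semialgebraic of degree $m$. Then there exist a tropicalization $\varphi$ associated to $L^{\otimes d(n)m}$ and a continuous map $\sigma\colon\varphi(Z)\to Z$ such that
\begin{enumerate}
\item[(i)] $\sigma\circ\varphi|_Z$ is homotopic to the identity of $Z$.
\end{enumerate}
Further, given a tropicalization $\psi$ associated to $L^{\otimes m}$, we may choose $\varphi$ and $\sigma$ so that
\begin{enumerate}
\item[(ii)] $\psi|_Z=p\circ\varphi|_Z$ for a continuous map $p\colon\varphi(Z)\to\psi(Z)$ which is homotopic to $\psi\circ\sigma$.
\end{enumerate}
\end{Theorem}

Property (i) says that $\varphi$ loses none of the topology of $Z$. Property (ii) says that whatever topology $\psi(Z)$ has in excess of $Z$ disappears once the degree is multiplied by $d(n)$. The bound depends neither on the Hilbert polynomial of $X$, nor on a model of $X$, nor on the number of inequalities defining $Z$.

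The first consequence is a statement of Fujita type, which corresponds to \cite[Theorem~1.2]{KY1}.

\begin{Corollary}\label{cor:fujita}
Let $K$ and $X$ be as in Theorem~\ref{thm:main}, and let $H$ be any ample line bundle over $X$. Set $L:=\omega_X^{\otimes n+3}\otimes H^{\otimes (n+2)(n^2+n+4)/2}$. Then there is a tropicalization $\varphi$ associated to $L^{\otimes d(n)}$ such that, for every skeleton $\Gamma$ onto which $X^{\an}$ deformation retracts, the map $\Gamma\to\varphi(\Gamma)$ has a left homotopy inverse.
\end{Corollary}

The second corresponds to \cite[Theorem~1.7]{KY1}. It allows arbitrary singularities.

\begin{Corollary}\label{cor:limit}
Let $K$ be as in Theorem~\ref{thm:main}, and let $Y\subset\PP^n$ be a closed subvariety cut out by forms of degree at most $m$. Then $Y^{\an}$ is a homotopy retract of a tropicalization $\psi(Y^{\an})$ by forms of degree $d(n)m$. Further, $\psi$ factors through a tropicalization $\varphi$ by forms of degree $d(n)^2m$ such that
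\[
H_*(Y^{\an},\mathbb{Z})\cong\operatorname{Im}\bigl(H_*(\varphi(Y^{\an}),\mathbb{Z})\to H_*(\psi(Y^{\an}),\mathbb{Z})\bigr).
\]
\end{Corollary}

The degree here must grow at least linearly in $m$ (Proposition~\ref{prop:linear}).

These results follow from a statement about a single point. Let $F_m(x)$ be the set of points of $X^{\an}$ which have the same image as $x$ under every tropicalization associated to $L^{\otimes m}$. For a curve and $m$ large, $F_m(x)=\{x\}$. In higher dimension $F_m(x)$ is usually a large set, and we prove the following.

\begin{Theorem}\label{thm:fiber}
For each $n$ there is an effectively computable integer $d_0(n)$ such that, for $K$, $X$ and $L$ as in Theorem~\ref{thm:main}, for every $x\in X^{\an}$ and every $m\geq1$, the inclusion $F_{d_0(n)m}(x)\hookrightarrow F_m(x)$ is null-homotopic.
\end{Theorem}

This is a nonarchimedean version, in several variables, of Thom's lemma: prescribing the absolute values of the sections of $L^{\otimes d_0(n)m}$ confines a point to a set that can be contracted without changing those of $L^{\otimes m}$.

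\medskip
We describe how this compares with earlier work. Payne \cite{Pa} and Foster--Gross--Payne \cite{FGP} showed that $X^{\an}$ is the limit of all its tropicalizations. Baker--Payne--Rabinoff \cite{BPR} and Gubler--Rabinoff--Werner \cite{GRW} showed that a given skeleton has a faithful tropicalization. Hrushovski--Loeser \cite{HL} showed that $X^{\an}$ retracts onto a finite simplicial complex. From \cite{Pa} and \cite{HL} one obtains property (i) for some tropicalization, but with no control of the degree. In dimension greater than one, the effective results known to us are those of Kawaguchi and Yamaki on the skeleton of a regular strictly semistable model to which the polarization extends as a relatively ample line bundle \cite{KY2}, and on the canonical skeleton of an abelian variety \cite{KY3}. They give a stronger conclusion, exact faithfulness, for those particular skeleta. Theorem~\ref{thm:main} has no hypothesis on models or on the type of $X$.

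\medskip
The proof of Theorem~\ref{thm:fiber} goes as follows. We embed $X$ by sections which are orthonormal at $x$. The reduction of any point $y\in F_m(x)$ then lies on no hyperplane of a projective space whose dimension is comparable with the degree of $X$. By B\'ezout's theorem, this bounds all the relevant multiplicities at the reduction of $y$.

We then move $y$ to the generic point of a growing polydisc centered at $y$. The main point is that the polydisc can grow until some function of bounded degree \emph{over $K$} acquires a non-constant reduction on it. Indeed, an earlier obstruction would produce an adjoint section whose reduction is not a polynomial, and a Wronskian argument excludes this. The bound on multiplicities shows that all $y$ in a fiber of higher degree arrive in a common fiber. Each such move raises a transcendence degree, so after at most $n+1$ moves the fiber has been contracted to a point.

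Several ingredients have well-known sources. Moving a point to the generic point of a polydisc is the homotopy of Berkovich \cite[Chapter~6]{Be} and the inflation of \cite{HL}. Lifting adjoint sections from the special fiber is the method of \cite{KY2}. The control of a radius of convergence by finitely many Wronskians is in the spirit of Dwork--Robba \cite{DR}. Lemma~\ref{lem:extension} is a standard extension statement (compare \cite{CP}), and \S\ref{sec:global} follows Smale's proof of the Vietoris theorem \cite{Sm}.

\begin{Remark}
Residue characteristic zero is used for vanishing theorems and for Taylor expansions. We do not know whether it can be dropped. The constants come from nested recursions and are very large, and we make no attempt to reduce them. We bound the degree of the sections, not their number.
\end{Remark}

Section~\ref{sec:prelim} contains reductions and facts on subvarieties. In \S\ref{sec:adjoint} we construct adjoint sections, and in \S\ref{sec:discs} we estimate the polydiscs. Theorem~\ref{thm:fiber} is proved in \S\ref{sec:fiber}, and Theorem~\ref{thm:main} and its corollaries in \S\ref{sec:global}. The examples are in \S\ref{sec:compl}.

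\subsection*{Notation and Conventions}
From now on the residue field $k$ of $K$ has characteristic zero. For a valued field $\Omega$, we write $\Omega^\circ$ for its ring of integers and $\widetilde\Omega$ for its residue field. A bar denotes reduction. We call $\Omega$ \emph{large} if it is algebraically closed and spherically complete with $|\Omega^\times|=\RR_{>0}$. Every valued field has a large extension, and a finite-dimensional normed space over a large field has an orthonormal basis. Coordinate spaces carry the maximum norm. An integer is \emph{bounded in terms of} some other integers if it is at most a computable function of them. We write $L^m$ for $L^{\otimes m}$, and set $V_m:=H^0(X,L^m)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fibers}
A point $x\in X^{\an}$ defines a seminorm on $V_m$ up to a positive factor, and $F_m(x)$ consists of the points defining the same seminorm. It is compact. Multiplying by a power of a section of $L$ which does not vanish at $x$, we see that $F_M(x)\subset F_m(x)$ for $M\geq m$.

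\begin{Lemma}\label{lem:large}
It suffices to prove Theorem~\ref{thm:fiber} when $m=1$ and $K$ is large.
\end{Lemma}

\begin{proof}
Condition \eqref{eq:cond} passes to $L^m$, so we may take $m=1$. Let $K'$ be a large extension of $K$. By \cite[\S3]{Po}, the projection $X_{K'}^{\an}\to X^{\an}$ has a continuous section $y\mapsto y'$, the \emph{canonical lift}. The seminorm of $y'$ on $V_M\otimes K'$ is the tensor product of the seminorm of $y$ with the absolute value of $K'$. Hence $F_M(x)\hookrightarrow F_1(x)$ factors as $F_M(x)\to F_M(x')\hookrightarrow F_1(x')\to F_1(x)$.
\end{proof}

We assume that $K$ is large until the end of \S\ref{sec:fiber}.

\subsection{Subvarieties of bounded level}
The point $x$ may lie on a subvariety of low degree. We shall then work on that subvariety.

\begin{Definition}
An irreducible closed subvariety $Y\subset X$ of codimension $c$ has \emph{level $b$} if it is a component of $\{h_1=\dots=h_c=0\}$ for some $h_i\in V_b$ such that $dh:=dh_1\wedge\dots\wedge dh_c$ does not vanish identically on $Y$. We regard $X$ itself as having level $1$.
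\end{Definition}

Fix such a $Y$, of dimension $e\geq1$, and a resolution $\widetilde Y\to Y$ which is an isomorphism over the smooth locus. Let $W_j$ be the image of $V_j$ in $H^0(Y,L^j)$.

\begin{Lemma}\label{lem:extension}
Let $j\geq1$ and $\eta\in H^0(\widetilde Y,\omega_{\widetilde Y}\otimes L^j)$. Then $dh\wedge\eta$ is the restriction to $Y$ of a section of $\omega_X\otimes L^{j+cb}$ over $X$. This section can be chosen to vanish on every other component of $\{h=0\}$ on which $dh\not\equiv0$.
\end{Lemma}

\begin{proof}
We may assume that $c\geq1$. Take a log resolution $X'\to X$ of the ideal $(h_1,\dots,h_c)$ which is the blow-up of this ideal near the points of $\{h=0\}$ where $dh\neq0$. Let $G$ be the divisor defined by the ideal, and let $E\leq G$ be the component dominating $Y$. The $h_i$ define a morphism $X'\to\PP^{c-1}$ under which $\OO(1)$ pulls back to $L^b(-G)$, and $E\to Y\times\PP^{c-1}$ is birational. Since $\omega_{\PP^{c-1}}(c)$ is trivial, $\eta$ defines a section of $\omega_E\otimes L^{j+cb}(-cG)$.

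By the Kawamata--Viehweg theorem, $H^1(X',\omega_{X'}\otimes L^{j+cb}(-cG))=0$. So this section is the residue of a section of $\omega_{X'}(E-cG)\otimes L^{j+cb}$. As $E\leq cG$, we obtain a section over $X$. In coordinates on the blow-up, its restriction to $Y$ is $dh\wedge\eta$ up to sign. Let $E'$ be the component of $G$ over another component as in the statement. The relative canonical divisor has coefficient $c-1$ along $E'$, while $E-cG$ has coefficient $-c$. This gives the vanishing.
\end{proof}

Choose a section $\beta_0$ of $L\otimes\omega_X^{-1}$ not vanishing identically on $Y$. Set $b':=cb+1$ and $\beta\eta:=\beta_0\,dh\wedge\eta$. By Lemma~\ref{lem:extension}, we have an injection
\begin{equation}\label{eq:beta}
\beta\colon H^0(\widetilde Y,\omega_{\widetilde Y}\otimes L^j)\hookrightarrow W_{j+b'}\qquad(j\geq1).
\end{equation}
On $\widetilde Y$, $e$ general sections of $L$ cut out $(L^e\cdot Y)$ reduced points. By the Koszul complex and the Kawamata--Viehweg theorem, these impose independent conditions on $\omega_{\widetilde Y}\otimes L^{e+1}$. Thus
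\begin{equation}\label{eq:dim}
\dim W_m\geq(L^e\cdot Y)\qquad\text{for }m\geq e+1+b'.
\end{equation}

\subsection{Degrees and derivatives}
A rational function on $Y$ has \emph{degree $\leq a$} if it is a quotient of two elements of $W_a$. Let $t=(t_0,\dots,t_e)$ be a tuple in $W_m$ with $t_0\neq0$, and set $u_i:=t_i/t_0$. The Jacobian
\[
J:=t_0^{e+1}du_1\wedge\dots\wedge du_e
\]
is a global section of $\omega_{\widetilde Y}\otimes L^{m(e+1)}$. At a point where $t_0\neq0$ and $\beta J\neq0$, we have $dh\wedge du\neq0$, so $Y$ is smooth and $u=(u_1,\dots,u_e)$ is \'etale there.

Suppose that $J\neq0$, and write $\partial_i:=\partial/\partial u_i$. For $f=g/g'$ with $g,g'\in W_a$, the form $g'^2t_0^{e}\,df\wedge\bigwedge_{j\neq i}du_j$ is a global section of $\omega_{\widetilde Y}\otimes L^{2a+me}$. By \eqref{eq:beta},
\begin{equation}\label{eq:derivative}
\partial_if=\frac{g''}{g'^2\cdot\beta J}\qquad\text{with }g''\in W_{2a+m(e+1)+b'}.
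\end{equation}
Hence $\partial^\alpha f$ has degree bounded in terms of $n$, $b$, $m$, $a$ and $|\alpha|$.

We say that $x\in Y^{\an}$ is \emph{$a$-generic} on $Y$ if no nonzero element of $W_a$ vanishes at $x$. In that case every point of $F_a(x)\cap Y^{\an}$ is $a$-generic, and every function of degree $\leq a$ is regular on this set and has constant absolute value there.

\begin{Proposition}\label{prop:subvariety}
Let $x\in Y^{\an}$ with $dh(x)\neq0$, and let $a\geq b$.
\begin{enumerate}
\item If $x$ is not $a$-generic on $Y$, then $x$ lies on a subvariety $Y'\subsetneq Y$ whose level is bounded in terms of $n$ and $a$, with equations $h'$ such that $dh'(x)\neq0$.
\item If $x$ is $a$-generic on $Y$ and $a\geq e+1+b'$, then $F_a(x)\subset Y^{\an}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose $\beta_0$ with $\beta_0(x)\neq0$, and $t_0,\dots,t_e\in V_1$ such that $t_0(x)\neq0$ and $u$ is \'etale on $Y$ at $x$.

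(1) Let $w\in Y$ be the scheme point below $x$. Take a nonzero $f\in W_a$ with $o:=\ord_w(f)\geq1$. Let $\mathcal{I}$ be the multiplier ideal of $\frac{e}{o}\zero(f)$ on $\widetilde Y$. This divisor has multiplicity $e$ at $w$, so $\mathcal{I}\subset\mathfrak{m}_w$. By subadditivity $(f^e)\subset\mathcal{I}^o$, so $\ord_w(\mathcal{I})\leq e$ (see \cite[Chapter~9]{La}). By Nadel vanishing and Castelnuovo--Mumford regularity, the direct image on $Y$ of $\omega_{\widetilde Y}\otimes\mathcal{I}\otimes L^{j}$ is globally generated for $j=ea+e+1$. Thus \eqref{eq:beta} gives $g\in W_{j+b'}$ with $1\leq\ord_w(g)\leq e$.

A suitable derivative of $g/t_0^{j+b'}$, of order less than $e$, vanishes to order exactly one at $w$. The denominators in \eqref{eq:derivative} do not vanish at $w$, so we get a section of bounded degree with order one at $w$ on $Y$. We lift it to $X$, add it to the $h_i$, and equalize the degrees by powers of $t_0$. Let $Y'$ be the component of the zero set containing $x$.

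(2) Let $y\in F_a(x)$. Then $h(y)=0$. The Jacobian of $h_1,\dots,h_c,t_0,\dots,t_e$ on $X$, multiplied by $\beta_0$, is an element of $V_{e+1+b'}$ which does not vanish at $x$. So it does not vanish at $y$, and $dh(y)\neq0$. Apply Lemma~\ref{lem:extension} to $\eta=J$, and multiply by $\beta_0$. The resulting element of $V_{e+1+b'}$ does not vanish at $x$, hence not at $y$. Therefore the component of $\{h=0\}$ containing $y$ is $Y$.
\end{proof}

\section{Adjoint sections}\label{sec:adjoint}

In this section $\Omega$ is a large field, $Y$ is an integral projective variety of dimension $e\geq1$ over $\Omega$, and $t=(t_0:\cdots:t_e)\colon Y\to\PP^e$ is a finite morphism. With $u$, $J$ and $\widetilde Y$ as before, we set
\[
\Ac:=\{\eta/J\mid\eta\in H^0(\widetilde Y,\omega_{\widetilde Y}\otimes t^*\OO(e+1))\}\subset\Omega(Y).
\]
For $w\in\Ac$, let $\|w\|$ be the maximum of $|w|$ over the finitely many points of $Y^{\an}$ above the Gauss point of $\PP^{e,\an}$.

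\begin{Proposition}\label{prop:adjoint}
\begin{enumerate}
\item Let $\xi$ be a point above the Gauss point. Then some $w\in\Ac$ satisfies $|w(\xi)|=1$, and $|w|<1$ at the other points above the Gauss point.
\item Let $p\in(\Omega^\circ)^e$ and $\varpi\in\Omega$ with $0<r:=|\varpi|<1$. Set $\tau_i:=(u_i-p_i)/\varpi$ and $\BB:=\{|\tau|\leq1\}$. Let $\xi$ be a point above the Shilov point of $\BB$. In the preimage of $\BB$ in the normalization of $Y$, suppose that the connected component of $\xi$ has degree at least $2$ over $\BB$. Then there is $w\in\Ac$ with $\|w\|\leq r^{-1}$ and $|w(\xi)|=1$ whose reduction at $\xi$ does not lie in $\widetilde\Omega[\bar\tau_1,\dots,\bar\tau_e]$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Set $t':=(t_0:t_0\tau_1:\cdots:t_0\tau_e)$. For (1) we take $p=0$ and $\varpi=1$, so that $t'=t$.

\Step{1} We construct a model. The data are defined over a subfield of $\Omega$ finitely generated over $\overline{\mathbb{Q}}$. Spread $Y$ out to a projective family over a projective model of this subfield, in such a way that $t$ and $t'$ extend to morphisms. We apply weak semistable reduction \cite[Theorem~0.3 and \S6]{AK}. After an alteration of the base and a modification of the total space, we obtain a flat projective morphism $\pi\colon\Ys\to B$ with reduced fibers, where $B$ is smooth and projective and $\Ys$ is Gorenstein with rational singularities. The maps $t,t'$ give generically finite $B$-morphisms $f,f'\colon\Ys\to\PP^e_B$.

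The function field of $B$ embeds into $\Omega$, and the valuative criterion gives $\operatorname{Spec}(\Omega^\circ)\to B$. The pull-back of $\Ys$ is a model of a modification $Y'$ of $Y$ with canonical singularities. Its special fiber $\Ys_0$ is reduced and Gorenstein.

Each generic point of $\Ys_0$ is the reduction of a unique point of $Y'^{\an}$. The points above the Shilov point of $\BB$ correspond to the components of $\Ys_0$ dominating $\PP^e$ under $f'$. At the generic point of such a component $f'$ is \'etale, so $\omega_{\Ys/B}$ is generated by $d\tau:=d\tau_1\wedge\dots\wedge d\tau_e$. The same holds for the Gauss point, $f$ and $du$. Let $E$ be the component corresponding to $\xi$.

\Step{2} By the Grauert--Riemenschneider and Kawamata--Viehweg theorems,
\[
R^if'_*\omega_{\Ys/B}=0,\qquad R^i\pi_*(\omega_{\Ys/B}\otimes f'^*\OO(j))=0\qquad(i,j\geq1).
\]
Since $\omega_{\Ys/B}$ is flat over $B$, these vanishings persist under base change. Thus $Rf'_*\omega_{\Ys_0}$ is a sheaf $\Gs$ on $\PP^e_{\widetilde\Omega}$. The sheaf $\Gs(e+1)$ is $0$-regular, and hence globally generated. Further, each of its sections lifts to a section of $\omega_{\Ys/B}\otimes f'^*\OO(e+1)$ over $\Omega^\circ$.

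Write such a lift as $w\,t_0^{e+1}d\tau$. Then $w\in\Ac$ and $|w(\xi)|\leq1$, and the restriction of the section to $E$ is $\bar w\,\bar t_0^{\,e+1}d\bar\tau$.

\Step{3} We prove (1). The form $\bar t_0^{\,e+1}d\bar\tau$ is a regular section of $\omega\otimes f'^*\OO(e+1)$ on a resolution of $E$. Its trace is a section of $\Gs(e+1)$ that vanishes generically on the other components of $\Ys_0$. A lift of it gives $w$.

\Step{4} We prove (2). At a point above the Gauss point, the generators of $\omega_{\Ys/B}$ and $f'^*\OO(1)$ are $du=\varpi^ed\tau$ and $t_0\tau_1$, and $|\tau_1|=r^{-1}$. So every $w$ from Step~2 satisfies $\|w\|\leq r^e\cdot r^{-e-1}=r^{-1}$.

Suppose that all these $w$ have polynomial reduction at $\xi$. By global generation, restriction to $E$ then defines a homomorphism $\Gs\to\omega_{\mathbb{A}^e}$ over $\mathbb{A}^e=\{\bar t_0\neq0\}$. The generic stalk of $\Gs$ is the product of the function fields of the dominating components, so $E$ has degree one over $\PP^e$. By Grothendieck duality for $f'$, the homomorphism has the form $\eta\mapsto\operatorname{Tr}(\epsilon\eta)$ for a regular function $\epsilon$ on $f'^{-1}(\mathbb{A}^e)\subset\Ys_0$. This function equals $1$ on $E$ and $0$ on the other dominating components.

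Consider the Stein factorization $\Ys\to\Ys'\to\PP^e_B$ of $f'$. The second map is finite from an integral scheme onto a normal one, hence universally open. So every component of $\Ys'_0$ dominates $\PP^e$. It follows that each connected component of a fiber of $\Ys_0\to\PP^e$ meets a dominating component of $\Ys_0$. Hence $\epsilon$ takes only the values $0$ and $1$, and $\{\epsilon=1\}$ is open and closed in $f'^{-1}(\mathbb{A}^e)$.

The points reducing into $\{\epsilon=1\}$ form an open and closed subset of the preimage of $\BB$ in $Y'^{\an}$. It contains $\xi$ and no other point above the Shilov point, so it has degree one over $\BB$. The map from $Y'$ to the normalization of $Y$ has connected fibers, and we have contradicted the hypothesis.
\end{proof}

\section{Polydiscs around a point}\label{sec:discs}

Let $Y\subset X$ be of level $b$ and dimension $e\geq1$. Fix $m\geq e+1+b'$, set $a_0:=m(e+1)+b'$, and let $x$ be $a_0$-generic on $Y$.

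\subsection{Round discs}
Choose a basis $s_0,\dots,s_N$ of $W_m$ which is orthonormal for the norm defined by $x$. Let $\Lambda$ be its $K^\circ$-span, and set $z_i:=s_i/s_0$. We embed $Y$ in $\PP^N$ by this basis, and write $\bar Y$ for the special fiber of its closure in $\PP^N_{K^\circ}$. By \eqref{eq:dim},
\begin{equation}\label{eq:ratio}
(L^e\cdot Y)\leq N+1.
\end{equation}

Take $y\in F_{a_0}(x)\cap Y^{\an}$, a large extension $\Omega$ of $K$, and a point $P\in Y(\Omega)$ above $y$. Since the basis is orthonormal at $y$, the reduction $\bar P$ lies on no hyperplane defined over $k$. Let $U\subset Y_\Omega^{\an}$ be the set of points with reduction $\bar P$. No nonzero element of $W_m$, and hence none of $W_1$, vanishes anywhere on $U$. Fix a nonzero $s\in W_1$. Since $y$ is $a_0$-generic, $P$ is a smooth point of $Y$. We give $T_PY$ the norm $\max_i|dz_i(\cdot)|$, and the cotangent space the dual norm.

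A \emph{frame} at $P$ is a tuple $t\in\Lambda^{e+1}$ with $|(t_0/s_0)(P)|=1$ such that $du\colon T_PY\to\Omega^e$ is an isometry. For instance, we may take $t_0=s_0$ and choose $e$ of the $z_i$ with largest Jacobian at $P$.

A \emph{round disc} of radius $\rho\leq1$ is an analytic map $\iota$ from $\{\tau\in\mathbb{A}^{e,\an}_\Omega\mid|\tau|<\rho\}$ to $Y^{\an}_\Omega$ such that $\iota(0)=P$, the differential $d\iota(0)$ is an isometry, and $|z_i\circ\iota-z_i(P)|\leq|\tau|$ for all $i$. Its image lies in $U$. For any frame, $u\circ\iota-u(P)$ is an automorphism of the polydisc preserving $|\tau|$, by the inverse function theorem for power series over $\Omega^\circ$. So we may take $\iota$ to be the local inverse of $u$. Thus a round disc of radius $\rho$ exists if and only if
\begin{equation}\label{eq:round}
|\partial^\alpha z_i(P)|\,\rho^{|\alpha|}\leq\rho\qquad\text{for all $i$ and all $\alpha\neq0$.}
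\end{equation}
Here we use $|\alpha!|=1$. Let $\rho(P)\in(0,1]$ be the largest such radius.

For $0\leq\theta\leq\rho(P)$, the seminorm
\[
|f|_\theta:=\sup_\alpha|\partial^\alpha f(P)|\,\theta^{|\alpha|}\qquad(f\in\Omega[z_1,\dots,z_N])
\]
defines a point $P_\theta\in Y_\Omega^{\an}$. It is independent of the frame, depends continuously on $\theta$, and is Zariski dense if $\theta>0$. The same formula computes $|f(P_\theta)|$ for any rational function $f$ without poles on the round disc of radius $\rho(P)$.

\subsection{Counting zeros}

\begin{Lemma}\label{lem:mult}
Let $\Gamma$ be an effective cycle of pure dimension $j$ on $\PP^N_k$. Then $\operatorname{mult}_{\bar P}(\Gamma)\leq2^j\deg(\Gamma)/(N+1)$.
\end{Lemma}

\begin{proof}
The closure of $\bar P$ in $\PP^N_k$ lies on no hyperplane, so it contains $N+1$ linearly independent closed points. By semicontinuity, $\Gamma$ has multiplicity at least $\operatorname{mult}_{\bar P}(\Gamma)$ at each of them. These points are the base locus of a linear system of quadrics. Hence $j$ general quadrics of the system meet $\Gamma$ in a finite set, and B\'ezout's theorem gives the inequality.
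\end{proof}

We call a frame \emph{general} if $\bar t$ has no base point on $\bar Y$, and the linear forms $\bar t_i-\bar u_i(\bar P)\bar t_0$ have no common zero on the projectivized tangent cone of $\bar Y$ at $\bar P$. Then $t$ is finite on $Y$ and on $\bar Y$. These conditions, and the conditions to be a frame, are non-empty Zariski open conditions on $\bar t\in(\Lambda\otimes\widetilde\Omega)^{e+1}$. As $k$ is infinite, a general frame exists.

Fix a general frame. Over a large extension of $\Omega$, take a vector $v$ with $|v|=1$ whose coordinates have reductions algebraically independent over $\widetilde\Omega$. Let $\ell\subset\PP^e$ be the line $u=u(P)+v\tau$ with parameter $\tau$. The curve $t^{-1}(\ell)$ is generically reduced, because the generic point of $\ell$ is generic in $\PP^e_\Omega$. Let $C$ be its normalization, and write $C\cap U$ for the set of points of $C^{\an}$ lying over $U$. We set
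\[
\mu:=(2m)^e,\qquad\nu(a):=a(2m)^{e-1}.
\]

\begin{Lemma}\label{lem:zeros}
Counted with multiplicity, $\tau$ has at most $\mu$ zeros on $C\cap U$, and a nonzero $g\in W_a$ has at most $\nu(a)$ zeros on $C\cap U$.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be the reduction of the cycle $\zero(g)$ on $Y$, defined by reducing its Chow form. It is defined over $k$, supported on $\bar Y$, and of degree $am^{e-1}(L^e\cdot Y)$. Reduction commutes with proper intersection with linear spaces. So the number of zeros of $g$ on $C\cap U$ is the intersection multiplicity at $\bar P$ of $\Gamma$ with the linear space $\bar t^{-1}(\bar\ell)\subset\PP^N$.

The tangent cone of $\Gamma$ at $\bar P$ lies in that of $\bar Y$. It therefore projects finitely onto a proper closed cone in $\mathbb{A}^e_{\widetilde\Omega}$, which does not contain $\bar v$. By \cite[Corollary~12.4]{Fu}, the intersection multiplicity equals $\operatorname{mult}_{\bar P}(\Gamma)$. This is at most $\nu(a)$, by Lemma~\ref{lem:mult} and \eqref{eq:ratio}. For $\tau$ we argue in the same way with the reduction of the cycle $Y$, of degree $m^e(L^e\cdot Y)$, and the linear space $\bar u=\bar u(\bar P)$.
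\end{proof}

\begin{Corollary}\label{cor:finite}
Let $f$ be a function of degree $\leq a$ without poles on the round disc of radius $\rho(P)$. Then, for any frame and any $\theta\leq\rho(P)$,
\[
|f(P_\theta)|=\max_{|\alpha|\leq\nu(a)}|\partial^\alpha f(P)|\,\theta^{|\alpha|}.
\]
\end{Corollary}

\begin{proof}
The right-hand side is the minimum of $|g|_\theta$ over the power series $g$ with the same $\nu(a)$-jet as $f$, so it does not depend on the frame. We use the general frame, and may assume that $f\neq0$. The coefficient of $\tau^j$ in $f(\iota(v\tau))$ has absolute value $\max_{|\alpha|=j}|\partial^\alpha f(P)|$. By Lemma~\ref{lem:zeros}, this series has at most $\nu(a)$ zeros in $|\tau|<\rho(P)$. Its Newton polygon gives the formula for $\theta<\rho(P)$, and continuity gives the remaining case.
\end{proof}

We now apply the notation of \S\ref{sec:adjoint} to the general frame. By \eqref{eq:beta}, the elements of $\Ac$ have the form $\beta\eta/\beta J$ and have degree $\leq a_0$. The corresponding space over $\Omega$ is $\Ac\otimes\Omega$, and its elements have at most $\nu(a_0)$ poles on $C\cap U$.

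\begin{Lemma}\label{lem:schwarz}
Suppose that $r:=\rho(P)<1$. If $w\in\Ac\otimes\Omega$ vanishes at $P$ to order at least $l\geq\nu(a_0)$, then $|w(P_r)|\leq\|w\|\,r^{(l-\nu(a_0))/\mu}$.
\end{Lemma}

\begin{proof}
Let $D$ be the connected component of $\{|\tau|<1\}\subset C^{\an}$ containing $P$. Since $\bar t$ is finite and residue classes are open, $D\subset C\cap U$. The boundary $\partial D$ is finite and lies above the Gauss point of $\PP^{e,\an}_\Omega$. The set $D$ contains the open disc $\iota(v\tau)$, $|\tau|<r$, together with its boundary point $\xi$, which lies over $P_r$.

Let $G$ be the Green function of $D$ with pole at $\xi$. It vanishes on $\partial D$, satisfies $0\leq G\leq G(\xi)$, and is constant on that open disc. For a nonzero rational function $g$, the Poisson--Jensen formula \cite[Chapter~3]{Th} reads
\[
-\log|g(\xi)|=\sum_{Q\in D}\ord_Q(g)\,G(Q)-\int_{\partial D}\log|g|\,d\gamma,
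\]
where $\gamma$ is a probability measure. Taking $g=\tau$, we get $-\log r\leq\mu G(\xi)$ from Lemma~\ref{lem:zeros}. Taking $g=w$, we get $-\log|w(\xi)|\geq(l-\nu(a_0))G(\xi)-\log\|w\|$.
\end{proof}

\subsection{The radius}
For $a\geq m$ and $a$-generic $y$, we set
\[
\lambda_a(y):=\sup\bigl\{\|df(P)\|/|f(P)|\ \bigm|\ f\neq0\text{ of degree}\leq a\bigr\}.
\]
The supremum is attained at $f=g/s^a$ for some member $g$ of a basis of $W_a$ orthonormal at $y$. The functions $z_i$ show that $\lambda_a(y)\geq1$. The next proposition is the key to the proof.

\begin{Proposition}\label{prop:radius}
There is an integer $m'\geq a_0$, depending only on $n$, $b$ and $m$ and computable from them, such that $\rho(P)\geq\lambda_{m'}(y)^{-1}$ whenever $y$ is $m'$-generic.
\end{Proposition}

\begin{proof}
We use the general frame. Set $l:=\nu(a_0)+\mu+1$ and $q:=\binom{l-1+e}{e}$. By \eqref{eq:derivative} we can choose successively:
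\begin{itemize}
\item $a_1$ bounding the degrees of all $\partial_iz_j$, and of all determinants $\det(\partial^{\alpha_i}w_j)$ of size at most $q$ with $w_j\in\Ac$ and $|\alpha_i|\leq q$;
\item $a_2$ bounding the degree of $\partial_if$ for $f$ of degree $\leq a_1$;
\item $m'\geq a_0$ bounding the degree of $\partial^\alpha f$ for $f$ of degree $\leq a_1$ and $|\alpha|\leq\nu(a_2)$.
\end{itemize}
Set $\lambda:=\lambda_{m'}(y)$ and $r:=\rho(P)$, and suppose that $r\lambda<1$. In particular $r<1$. Take $\varpi\in\Omega$ with $|\varpi|=r$, and set $\tau_i:=(u_i-u_i(P))/\varpi$ and $\BB:=\{|\tau|\leq1\}$. The point $P_r$ lies above the Shilov point of $\BB$.

\Step{1} We show that every nonzero $f$ of degree $\leq a_1$ satisfies
\begin{equation}\label{eq:constant}
|(f-f(P))(P_r)|<|f(P)|.
\end{equation}
The inequality is stable under quotients, so we may assume that $f=g/s^{a_1}$. Then $f$ and $\partial_if$ have no poles on the round disc. For $|\alpha|\leq\nu(a_2)$, the definition of $\lambda$ gives $|\partial^\alpha\partial_if(P)|\leq\lambda^{|\alpha|+1}|f(P)|$. By Corollary~\ref{cor:finite}, $|\partial_if|_r\leq\lambda|f(P)|$. Hence $|f-f(P)|_r\leq r\lambda|f(P)|<|f(P)|$.

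\Step{2} Consider the preimage of $\BB$ in the normalization of $Y_\Omega$. We show that its connected component containing $P_r$ has degree at least $2$. This component contains the round disc of radius $r$. Suppose that it has degree one. The preimage of $\BB$ is compact and $t$ is finite, so the corresponding component over a slightly larger closed polydisc also has degree one. It maps isomorphically onto that polydisc, and it lies over $U$. So the Taylor series of the $z_j$ converge on a polydisc of radius greater than $r$.

By \eqref{eq:constant}, $|\partial_iz_j-\partial_iz_j(P)|_r<1$. By continuity this persists for some radius in $(r,1)$. Then \eqref{eq:round} holds for that radius, contrary to the definition of $\rho(P)$.

\Step{3} Let $w_1,\dots,w_{q'}\in\Ac$ be linearly independent, with $q'\leq q$, and let $\mathcal{E}$ be their $\Omega$-span. We show that every $w\in\mathcal{E}$ with $|w(P_r)|=1$ has reduction in $\widetilde\Omega[\bar\tau]$.

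Let $\mathcal{K}$ be the residue field of $\Omega(Y)$ at $P_r$, a finite extension of $\widetilde\Omega(\bar\tau)$. The derivations $\varpi\partial_i$ do not increase the absolute value at $P_r$, and they induce $\bar\partial_i=\partial/\partial\bar\tau_i$ on $\mathcal{K}$. Take a basis $g_1,\dots,g_{q'}$ of $\mathcal{E}$ which is orthonormal at $P_r$. The $\bar g_j$ are linearly independent over $\widetilde\Omega$. By the theory of generalized Wronskians (\cite[Lemma~1]{Ro}), there are multi-indices $\alpha_1,\dots,\alpha_{q'}$ with $|\alpha_i|\leq q'-1$ and $\det(\bar\partial^{\alpha_i}\bar g_j)\neq0$.

For any multi-indices $\alpha_i'$ with $|\alpha'_i|\leq q'$, the determinant $\det((\varpi\partial)^{\alpha'_i}g_j)$ is a constant multiple of $\det(\partial^{\alpha'_i}w_j)$. By Step~1, its reduction lies in $\widetilde\Omega$. By Cramer's rule, each vector $(\bar\partial^\alpha\bar g_j)_j$ with $|\alpha|\leq q'$ is an $\widetilde\Omega$-linear combination of the vectors $(\bar\partial^{\alpha_i}\bar g_j)_j$. Thus the $\bar g_j$ lie in a finite-dimensional $\widetilde\Omega$-subspace of $\mathcal{K}$ stable under all $\bar\partial_i$.

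Suppose that $\bar\partial_if=\gamma f$ with $f\in\mathcal{K}^\times$ and $\gamma\in\widetilde\Omega$. Then the norm of $f$ is a rational function of $\bar\tau$ with constant logarithmic derivative $[\mathcal{K}:\widetilde\Omega(\bar\tau)]\gamma$, which forces $\gamma=0$. So the $\bar\partial_i$ are nilpotent on this subspace, and its elements are polynomials.

\Step{4} By Step~2 and Proposition~\ref{prop:adjoint}(2), there is $w\in\Ac\otimes\Omega$ with $\|w\|\leq r^{-1}$ and $|w(P_r)|=1$ whose reduction at $P_r$ is not a polynomial.

Let $(w_j)$ be an orthonormal basis of $\Ac$ for $\|\cdot\|$. It remains orthonormal over $\Omega$, as one sees at the canonical lifts of the points above the Gauss point. So $\varpi w$ is an $\Omega^\circ$-linear combination of the $w_j$. The $(l-1)$-jets at $P$ of the $w_j$ span a finitely generated $\Omega^\circ$-submodule of $\Omega^q$, and this submodule is generated by at most $q$ of them. Hence there is $w'$, in the $\Omega$-span of at most $q$ of the $w_j$, such that $\|w'\|\leq r^{-1}$ and $w-w'$ vanishes to order at least $l$ at $P$. By Lemma~\ref{lem:schwarz},
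\[
|(w-w')(P_r)|\leq r^{-1+(\mu+1)/\mu}<1.
\]
Thus $w$ and $w'$ have the same reduction at $P_r$, which contradicts Step~3.
\end{proof}

\section{Contraction of fibers}\label{sec:fiber}

We keep the notation of \S\ref{sec:discs}, and write $F^Y_M(x):=F_M(x)\cap Y^{\an}$. Let $\delta_m(x)$ be the transcendence degree over $k$ of the field generated by the reductions at $x$ of the functions of degree $\leq m$ with absolute value $1$. This field is generated by the $\bar z_i$, and $0\leq\delta_m(x)\leq e$.

\begin{Proposition}\label{prop:inflation}
Let $m'$ be as in Proposition~\ref{prop:radius}, and let $M'\geq m'$. There is $M\geq M'$, computable from $n$, $b$, $m$ and $M'$, with the following property. If $x$ is $M$-generic on $Y$, then the inclusion $F^Y_M(x)\hookrightarrow F^Y_m(x)$ is homotopic to a map $\Phi$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $\Phi$ is constant;
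\item[(b)] $x':=\Phi(x)$ is Zariski dense in $Y$, the image of $\Phi$ lies in $F^Y_{M'}(x')$, and $\delta_{m'}(x')>\delta_m(x)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose a frame at a point above $x$. Take $M\geq M'$ bounding the degrees of all $\partial^\alpha f$ with $f$ of degree $\leq M'$ and $|\alpha|\leq\nu(M')$. These functions have constant absolute value on $F^Y_M(x)$. In particular $|\partial_iz_j|\leq1$ on this set, so our frame is a frame at every point above it. Moreover $\lambda_{m'}$ takes a constant value $\lambda$ on it. We set $\rho:=\lambda^{-1}$.

\Step{1} We define the homotopy. Let $y\in F^Y_M(x)$ and $0\leq\theta\leq\rho$, and take $P$ above $y$. Proposition~\ref{prop:radius} shows that $P_\theta$ is defined. Let $H(y,\theta)$ be its image in $Y^{\an}$. By Corollary~\ref{cor:finite}, for every $a$ and every $g\in W_a$, the function $f=g/s^a$ satisfies
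\begin{equation}\label{eq:H}
|f(H(y,\theta))|=\max_{|\alpha|\leq\nu(a)}|\partial^\alpha f(y)|\,\theta^{|\alpha|}.
\end{equation}
The functions $\partial^\alpha f$ are regular on $F^Y_M(x)$, since $u$ is \'etale there, and the maximum is over a finite set independent of $y$. Hence $H$ is well defined and continuous, and $H(y,0)=y$.

For $\theta<1$ we have $P_\theta\in U$, so $H(y,\theta)\in F_m(x)$. As $F_m(x)$ is closed, this holds for all $\theta\leq\rho$. Set $\Phi:=H(\cdot,\rho)$. The point $x'$ is Zariski dense in $Y$. By \eqref{eq:H} with $a=M'$, the image of $\Phi$ lies in $F^Y_{M'}(x')$.

\Step{2} Suppose that $\rho<1$, and take $P$ above $x$. At $P_\rho$, the reductions of the $z_i$ are those of the $z_i(P)$. They lie in $\widetilde\Omega$, and generate a field of transcendence degree $\delta_m(x)$ over $k$.

Take $f=g/s^{m'}$ with $\|df(P)\|=\lambda|f(P)|$. Then $|f-f(P)|_\rho\geq|f(P)|$, and so $|f-\gamma|_\rho\geq|f|_\rho$ for all $\gamma\in\Omega$. Rescale $f$ by an element of $K$ so that $|f|_\rho=1$. Its reduction at $P_\rho$ is not in $\widetilde\Omega$, and hence is transcendental over $\widetilde\Omega$. Thus (b) holds.

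\Step{3} Suppose that $\rho=1$. The reductions of $u_1,\dots,u_e$ at $\Phi(y)$ are algebraically independent, so $\Phi(y)$ reduces to a generic point of $\bar Y$. Choose $t\in\Lambda^{e+1}$ whose reduction has no base point on $\bar Y$. Then all the points $\Phi(y)$ lie above the Gauss point under $t$. By Proposition~\ref{prop:adjoint}(1), two distinct such points are separated by the absolute value of a function of degree $\leq a_0\leq M'$. All of them lie in $F^Y_{M'}(x')$, so they coincide, and (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
By Lemma~\ref{lem:large}, we may assume that $K$ is large and $m=1$.

\Step{1} We find $M(b)$, computable from $n$ and $b$, such that if $Y$ has level $b$ and $x$ is $M(b)$-generic on $Y$, then $F^Y_{M(b)}(x)\hookrightarrow F_1(x)$ is null-homotopic.

Set $m_0:=n+2+nb$, and let $m_{j+1}:=m_j'$ be given by Proposition~\ref{prop:radius} for $0\leq j\leq n$. Set $M_{n+1}:=m_{n+1}$. For $j=n,\dots,0$, let $M_j$ be given by Proposition~\ref{prop:inflation} for the pair $(m_j,M_{j+1})$. We take $M(b):=M_0$.

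Starting from $x_0:=x$, we apply Proposition~\ref{prop:inflation} to $F^Y_{M_j}(x_j)\hookrightarrow F^Y_{m_j}(x_j)$, and set $x_{j+1}:=x_j'$ in case (b). All these homotopies take place in $F_1(x)$. The integer $\delta_{m_j}(x_j)$ increases strictly as long as (b) occurs, and it lies between $0$ and $n$. So (a) occurs for some $j\leq n$, and the concatenation of the homotopies is a null-homotopy.

\Step{2} Let $x\in X^{\an}$ be arbitrary. We start with $Y=X$ and $b=1$. If $x$ is not $M(b)$-generic on $Y$, we replace $Y$ by the subvariety given by Proposition~\ref{prop:subvariety}(1). After at most $n$ replacements, either $Y$ is a point, or $x$ is $M(b)$-generic on $Y$ with $b$ bounded in terms of $n$.

In the first case $x\in X(K)$, and $F_1(x)=\{x\}$ because $L$ is very ample. In the second case $F_{M(b)}(x)\subset Y^{\an}$ by Proposition~\ref{prop:subvariety}(2), and Step~1 applies. We let $d_0(n)$ be the largest value of $M(b)$ that can occur.
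\end{proof}

\section{Tropicalizations of bounded degree}\label{sec:global}

We no longer assume that $K$ is large. We use two known facts. A semialgebraic subset of $X^{\an}$, that is, a Boolean combination of sets $\{|f|\leq|g|\}$, has the homotopy type of a finite simplicial complex of dimension at most $n$ \cite[Chapters~11 and~14]{HL}. The image of a closed semialgebraic subset under a tropicalization is a compact piecewise linear subset of $\TP^N$ of dimension at most $n$ (see \cite{Du}), and so it can be triangulated.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $q:=2n+1$, $d(n):=d_0(n)^q$ and $m_i:=d_0(n)^im$. The set $Z$ is a union of fibers $F_{m_i}(x)$. We call a subset of $Z$ \emph{$i$-saturated} if it is a union of such fibers. The quotient $T_i$ of $Z$ by these fibers is a compact Hausdorff space. It is the inverse limit of the images of $Z$ under the tropicalizations associated to $L^{m_i}$.

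\Step{1} We construct finite covers $\Uc_0,\dots,\Uc_q$ of $Z$, where $\Uc_i$ consists of $i$-saturated open sets, with the following property. For each $U'\in\Uc_{i+1}$, the star of $U'$ in $\Uc_{i+1}$ is contained in a member $U$ of $\Uc_i$, and is null-homotopic in $U$. Here the star is the union of the members meeting $U'$.

Take a finite open cover of the polyhedron $\psi(Z)$ so fine that any two maps into $\psi(Z)$ which are close with respect to it are homotopic. Let $\Uc_0$ be its pull-back. (If no $\psi$ is given, take $\Uc_0=\{Z\}$.)

Suppose that $\Uc_i$ is given, and let $x\in Z$. The fiber $F_{m_i}(x)$ has an open semialgebraic neighborhood $U_x$ in $Z$ contained in a member of $\Uc_i$. By Theorem~\ref{thm:fiber}, the compact set $F_{m_{i+1}}(x)$ is null-homotopic in $U_x$. Now $U_x$ is homotopy equivalent to a finite complex, and a finite complex is an absolute neighborhood retract. So some neighborhood of $F_{m_{i+1}}(x)$ is also null-homotopic in $U_x$. We may take this neighborhood to be open and $(i+1)$-saturated. These neighborhoods give an open cover of $T_{i+1}$, and we let $\Uc_{i+1}$ be the pull-back of a finite star-refinement of it.

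\Step{2} We construct $\varphi$ and $\sigma$. Choose a tropicalization $\varphi$ associated to $L^{m_q}$ such that $\Uc_q$ is refined by the pull-back of an open cover of $\varphi(Z)$. We include among its sections the products of the sections defining $\psi$ with the $(m_q-m)$-th powers of a basis of $V_1$. Then $\psi|_Z=p\circ\varphi|_Z$ for a continuous $p$. Triangulate $\varphi(Z)$ so finely that, for each simplex $\Delta$, the set $Z_\Delta:=Z\cap\varphi^{-1}(\Delta)$ lies in a member of $\Uc_q$.

We define $\sigma$ by induction on the dimension $j$ of $\Delta$, so that $\sigma(\Delta)\cup Z_\Delta$ lies in a member of $\Uc_{q-j}$. A vertex is sent to any point above it. Let $\Delta$ have dimension $j+1$, and take $U'\in\Uc_{q-j}$ containing $Z_\Delta$. The member attached to each facet of $\Delta$ meets $U'$. So $\sigma(\partial\Delta)\cup Z_\Delta$ lies in the star of $U'$, and $\sigma$ extends over $\Delta$ inside a member of $\Uc_{q-j-1}$ containing this star.

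Since $\dim\varphi(Z)\leq n$, for each $y\in Z$ the points $y$ and $\sigma(\varphi(y))$ lie in a common member of $\Uc_{n+1}$. In particular they lie in a common member of $\Uc_0$. Thus $p$ and $\psi\circ\sigma$ are homotopic, which is (ii).

\Step{3} We prove (i). Take a homotopy equivalence $g\colon\Gamma\to Z$ from a finite complex of dimension at most $n$, and set $g':=\sigma\circ\varphi\circ g$. Subdivide $\Gamma$ so that $g(\Delta)\cup g'(\Delta)$ lies in a member of $\Uc_{n+1}$ for each simplex $\Delta$. By the induction of Step~2, we construct a homotopy from $g$ to $g'$ which maps $\Delta\times[0,1]$ into a member of $\Uc_{n-j}$ for each $j$-simplex $\Delta$. Hence $\sigma\circ\varphi|_Z$ is homotopic to the identity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fujita}]
By \cite{AS}, the line bundle $A:=\omega_X\otimes H^{(n^2+n+4)/2}$ is globally generated and ample. Then $L=\omega_X\otimes A^{n+2}$ is very ample \cite[\S1.8]{La}, and so it satisfies \eqref{eq:cond}. Apply Theorem~\ref{thm:main} to $Z=X^{\an}$, and compose $\sigma$ with the retraction onto $\Gamma$.
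\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
The line bundle $\OO(1)$ over $\PP^n$ satisfies \eqref{eq:cond}. Theorem~\ref{thm:main}(i) for $Z=Y^{\an}$ gives $\psi$, and $\psi_*$ is injective on homology. Apply the theorem again in degree $d(n)m$, with this $\psi$. Then $p_*=\psi_*\sigma_*$ and $\sigma_*$ is surjective, so $p_*$ and $\psi_*$ have the same image.
\end{proof}

\section{Complementary results}\label{sec:compl}

We first show that homotopy cannot be replaced by injectivity.

\begin{Proposition}\label{prop:collapse}
Let $n\geq2$ and $m\geq1$. Then $\PP^n$ has a strictly semistable model whose skeleton is a segment contained in a single fiber $F_m(x)$ for $L=\OO(1)$.
\end{Proposition}

\begin{proof}
Take a form $f$ of degree $m+1$ over $K^\circ$ whose reduction defines a smooth hypersurface $S\subset\PP^n_k$, and take $\varpi\in K$ with $0<|\varpi|<1$. The blow-up of $\PP^n_{K^\circ}$ along $(f,\varpi)$ is strictly semistable, and its skeleton is a segment. Each point of the segment reduces in $\PP^n_k$ to the generic point of $\PP^n_k$ or of $S$. No nonzero form of degree $m$ vanishes on $S$. Hence all these points define the Gauss norm on forms of degree $m$.
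\end{proof}

Finally, the dependence on $m$ in Corollary~\ref{cor:limit} has the right order.

\begin{Proposition}\label{prop:linear}
For each $m\geq2$ there is a curve $Y\subset\PP^3$, cut out by forms of degree $2m$, such that $Y^{\an}$ is not a homotopy retract of any tropicalization by forms of degree less than $m$.
\end{Proposition}

\begin{proof}
Let $\bar C\subset\PP^3_k$ be a smooth complete intersection of type $(m,m)$. Two general lifts of its equations define disjoint smooth curves $C_1,C_2\subset\PP^3_K$. Their union $Y$ is cut out by forms of degree $2m$, and $Y^{\an}$ is disconnected. Each $C_i^{\an}$ is connected and contains a point reducing to the generic point of $\bar C$. Since $\bar C$ lies on no surface of degree less than $m$, these two points define the Gauss norm in all such degrees. So the image of $Y^{\an}$ under any tropicalization of degree less than $m$ is connected.
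\end{proof}

\end{document}
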